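# A short proof of Lott's eigenvalue bounds for differential forms under collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lott proved uniform lower bounds for the eigenvalues of the Hodge Laplacian in terms of curvature and diameter, and described the collapse that must occur when uniform upper bounds fail. We prove this theorem in full, without a limit operator and without spectral convergence. The main step is to average one matrix-valued function over one fibre of the collapsing frame bundle.

## 1. The theorem

Let $M$ be a closed connected manifold of dimension $n\ge1$, not necessarily orientable, and let $0\le p\le n$. For a metric on $M$, write $\lambda_{p,1}\le\lambda_{p,2}\le\cdots$ for the eigenvalues of the Hodge Laplacian on $p$-forms, zeros included.

Consider the metrics with $\operatorname{diam}=1$ and $|R|\le K$. Let $A^1_{p,j,K}(M)$ be the supremum of $\lambda_{p,j}$ over such metrics on $M$. Let $a^1_{n,p,j,K}$ and $A^1_{n,p,j,K}$ be the infimum and supremum when the $n$-manifold also varies.

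**Theorem** (Lott [L1, Theorem 1]).

1. $\lim_{j\to\infty}a^1_{n,p,j,K}=\infty$.
2. If $p>1$ and $A^1_{p,j,K}(M)=\infty$, then $M$ collapses with bounded sectional curvature and bounded diameter to a space $X$ with $1\le\dim X\le p-1$. Furthermore, there is a possibly singular affine fibre bundle $M\to X$ whose generic fibre has no nonzero affine-parallel $k$-forms for $p-\dim X\le k\le p$.
3. If $p\in\{0,1\}$, then $A^1_{n,p,j,K}<\infty$.

### Previous proofs

Lott constructs a superconnection Laplacian on the singular space $X$ and shows that its spectrum approximates that of $M$. He then proves a compactness theorem for the superconnections modulo gauge transformations and passes to a limit. These steps rest on his earlier paper [L2].

As he notes, part 1 also follows from heat kernel estimates [Bé], and part 3 from Cheng's comparison theorem [Ch]. His later test-form estimates [L4] give upper bounds in degrees up to $\dim X$ under a lower curvature bound, but they do not give the statement about the fibre.

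The simplest approach to the fibre statement that I know is Lott's treatment of Dirac-type operators on oriented manifolds [L3, Theorems 3 and 4]. It regards sections as equivariant functions on the frame bundle. It then proves that the spectra converge to that of a weighted Laplacian plus a potential on the limit of the frame bundles. Kasue [K] and Hattori [H] prove related convergence theorems. I take from [L3] the use of equivariant functions, and with it the relevance of isotropy groups.

### What is new

The contribution is the proof. For part 2, two short lemmas replace all the spectral convergence theory.

- Lemma 1 shows that one Lipschitz $p$-form bounds every $\lambda_{p,j}$. A $p$-covector fixed by the principal isotropy group supplies such a form.
- Lemma 2, the main new step, computes the action of that group on $\mathbb R^n$ in terms of the affine structure of the fibre.

From collapsing theory we use only the fibration theorem of Fukaya and Cheeger–Fukaya–Gromov. It defines the bundle named in part 2, it says nothing about spectra, and both of Lott's arguments also use it. We make the same preliminary smoothing of the metrics as he does. No result of [L1]–[L4] is used.

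Parts 1 and 3 are proved directly from volume comparison, with the known explicit rates in $j$. Part 1 needs no heat kernel or Sobolev inequality. Section 6, which is not needed for the theorem, adds a short converse to part 2 that allows a singular base. The separate results of [L1] on small eigenvalues are not treated here.

### Two standard tools

The letter $C$ denotes a constant $\ge1$ that may change from line to line, and $\|\cdot\|$ is the $L^2$ norm. If $|R|\le K$, the Weitzenböck formula gives

$$\Big|\,\|d\omega\|^2+\|d^*\omega\|^2-\|\nabla\omega\|^2\Big|\le C(n,K)\,\|\omega\|^2. \tag{W}$$

Bishop–Gromov comparison gives

$$\operatorname{vol}B(x,r')\le C\,(r'/r)^n\operatorname{vol}B(x,r)\qquad(0<r\le r'\le2). \tag{BG}$$

Its infinitesimal form says that, for $\frac12\le t\le1$, the radial contraction $\exp_xv\mapsto\exp_x(tv)$ of $B(x,1)\setminus\operatorname{Cut}(x)$ is injective and has Jacobian at least $1/C$. In both forms, $C$ depends only on $n$ and a lower Ricci bound.

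## 2. One form bounds all eigenvalues

The following lemma is the classical disjoint-balls argument, as in [Ch].

**Lemma 1.** Suppose that $|R|\le K$ and $\operatorname{diam}M\ge\frac12$. Let $\omega$ be a $p$-form with $|\omega(x)|=1$ at some point $x$ and $|\nabla\omega|\le L$ everywhere, where $L\ge1$. Then
$$\lambda_{p,j}\le C(n,K)\,L^2j^2\qquad\text{for all }j.$$

*Proof.* Put $r=1/(8Lj)$. Take a unit-speed minimal geodesic $\gamma$ of length $\frac14$ starting at $x$, and put $x_a=\gamma(2(a-1)r)$ for $1\le a\le j$. The balls $B(x_a,r)$ are disjoint. They lie in $B(x,\frac1{4L})$, where $\frac34\le|\omega|\le\frac54$.

The Lipschitz form
$$\omega_a=\big(1-d(x_a,\cdot)/r\big)_+\,\omega$$
vanishes outside $B(x_a,r)$. It satisfies $|\nabla\omega_a|\le2/r$ almost everywhere, and $|\omega_a|\ge\frac38$ on $B(x_a,r/2)$. By (BG),
$$\|\nabla\omega_a\|^2\le Cr^{-2}\|\omega_a\|^2.$$
Since the balls are disjoint, the same inequality holds on the $j$-dimensional span of the $\omega_a$. Apply (W) and the min–max principle. ∎

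**Proof of part 3.** Taking $\omega=1$ gives $\lambda_{0,j}\le C(n,K)j^2$. The operator $d$ maps each positive eigenspace on functions injectively into the eigenspace on $1$-forms with the same eigenvalue. Hence $\lambda_{1,j}\le\lambda_{0,j+1}$. ∎

## 3. The fibration

This section fixes notation and recalls the geometric objects in part 2.

### The frame bundle

Let $G=O(n)$, with Lie algebra $\mathfrak g$, act on the right on the orthonormal frame bundle $P$ of $M$. The solder form and the Levi-Civita connection form together give a $G$-equivariant trivialization
$$\theta:TP\to\mathbb R^n\oplus\mathfrak g.$$
The canonical metric on $P$ makes $\theta$ an isometry at each point. By the structure equations, the components of $d\theta$ are constants or components of $R$. Koszul's formula therefore gives
$$|\nabla\theta|\le C(n,K). \tag{1}$$

Put $V=\Lambda^p(\mathbb R^n)^*$. A $p$-form $\omega$ on $M$ is the same as a map $U:P\to V$ with $U(eg)=g^{-1}U(e)$. Under this identification, $\nabla\omega$ is the horizontal part of $dU$.

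### The geometric input

Call a sequence of Riemannian $n$-manifolds $M_i$ *regular* if $\frac12\le\operatorname{diam}M_i\le2$ and, for each $l\ge0$, $|\nabla^lR|$ is bounded independently of $i$. Their frame bundles $P_i$ then have uniformly bounded curvature.

**Fibration theorem** ([F]; [CFG, Theorem 2.6, Propositions 3.6 and 4.9, and (7.2)]; see also [R, §3]). *After passing to a subsequence, a regular sequence converges in the Gromov–Hausdorff sense to $X=Y/G$, where $Y$ is a closed Riemannian manifold with an isometric $G$-action. There are $G$-equivariant fibre bundles $f_i:P_i\to Y$, numbers $\varepsilon_i\to0$, and a constant $C$ with the following properties.*

- **(a)** *$C^{-1}|v|\le|df_i(v)|\le C|v|$ for $v$ normal to a fibre, and $|\nabla df_i|\le C$.*
- **(b)** *Each fibre is a connected nilmanifold $\Gamma\backslash N$ of intrinsic diameter less than $\varepsilon_i$. It carries the flat connection $\nabla^{\rm aff}$ whose parallel vector fields are the left-invariant ones. The structure group and $G$ preserve these connections.*
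- **(c)** *$P_i$ has a second metric $\hat g_i$, with curvature bounded by $C$ and $C^1$-distance at most $\varepsilon_i$ from the canonical metric, whose restriction to each fibre is $\nabla^{\rm aff}$-parallel.*

The fibres may be points, and $Y$, like $P_i$, may have two components. The induced map $M_i\to X$ is the *possibly singular affine fibre bundle* of part 2.

### The generic fibre

Fix a point $y\in Y$ on a principal orbit. Let $H\subset G$ be its isotropy group, with Lie algebra $\mathfrak h$, and put $m=\dim X$. Since $X$ is connected and is not a point, $m\ge1$. A principal isotropy group acts trivially on the normal space to its orbit, so
$$T_yY\cong\mathfrak g/\mathfrak h\oplus\mathbf 1^m \tag{2}$$
as $H$-modules. Here $\mathbf 1$ is the trivial one-dimensional module.

The group $H$ acts freely and affinely on $W_i=f_i^{-1}(y)$. The generic fibre of $M_i\to X$ is the infranilmanifold $Z_i=W_i/H$. Let $\mathfrak n_i$ be the $H$-module of parallel vector fields on $W_i$.

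We recall the affine structure of $Z_i$. An affine flow on $\Gamma\backslash N$ lifts to maps $x\mapsto\psi_t(x)a_t$ that commute with $\Gamma$, where $\psi_t\in\operatorname{Aut}N$ and $a_t\in N$. Then $\psi_t$ fixes the lattice $\Gamma$ pointwise, so it is the identity. Thus the identity component $H_0$ acts by right translations, and $\mathfrak h\subset\mathfrak n_i$.

The action of $H_0$ on $\mathfrak n_i$ is therefore unipotent, and so is trivial because $H_0$ is compact. Hence $TZ_i=W_i\times_H(\mathfrak n_i/\mathfrak h)$ inherits a flat connection. This is the affine connection of $Z_i$, and its space of parallel $k$-forms is
$$\mathcal P^k(Z_i)=\big(\Lambda^k(\mathfrak n_i/\mathfrak h)^*\big)^H. \tag{3}$$

## 4. Proof of part 2

We keep the setting of Section 3. Constants may depend on the sequence, but not on $i$ or $j$. The group $H\subset O(n)$ acts on $\mathbb R^n$ in the standard way.

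**Lemma 2.** For large $i$, there is an isomorphism of $H$-modules
$$\mathbb R^n\cong\mathfrak n_i/\mathfrak h\oplus\mathbf 1^m.$$

*Proof.* Drop the index $i$. Along $W$, the bundle $TP$ has two $H$-equivariant trivializations. One is $\theta$. The other is
$$\tau:TP|_W\to\mathfrak n\oplus T_yY,\qquad \tau(v)=\big(\mu(v^\top),\,df(v)\big).$$
Here $v^\top$ is the component of $v$ tangent to $W$, and $\mu$ sends a tangent vector to the parallel field through it. Give $\mathfrak n$ the inner product defined by the parallel metric $g'=\hat g|_W$.

We claim that, along $W$,
$$|\tau|+|\tau^{-1}|+|\nabla\tau|\le C. \tag{4}$$
The first two terms are bounded by (a) and (c). The second fundamental form of $W$ satisfies $df(\mathrm{II}(v,w))=-\nabla df(v,w)$, so it is bounded by (a). Thus $df$ and the projection $v\mapsto v^\top$ both have bounded derivative. Since $\mu$ is $\nabla^{\rm aff}$-parallel, it remains to bound $\nabla^W-\nabla^{\rm aff}$, where $\nabla^W$ is the Levi-Civita connection of the induced metric.

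By (c) and the bound on $\mathrm{II}$, both $\nabla^W-\nabla^{g'}$ and the second fundamental form of $W$ for $\hat g$ are bounded. The Gauss equation then bounds the curvature of $g'$. A left-invariant metric on a nilpotent group has scalar curvature
$$-\tfrac14\sum_{a,b}\big|[e_a,e_b]\big|^2,$$
where $(e_a)$ is an orthonormal basis of the Lie algebra [Bes, 7.39]. So the brackets are bounded, and Koszul's formula bounds $\nabla^{g'}-\nabla^{\rm aff}$. This proves (4).

Now consider the transition function
$$T=\tau\circ\theta^{-1}:W\to\operatorname{Hom}(\mathbb R^n\oplus\mathfrak g,\ \mathfrak n\oplus T_yY),$$
and let $\overline T$ be its mean over $W$. For $h\in H$ we have $T(eh^{-1})=hT(e)h^{-1}$. Since $H$ preserves the volume of $W$, the map $\overline T$ is $H$-equivariant.

By (1) and (4), $|T^{-1}|+|dT|\le C$. As $\operatorname{diam}W<\varepsilon_i$, it follows that
$$|T(e)^{-1}\overline T-\mathrm{Id}|\le C\varepsilon_i\qquad(e\in W).$$
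So $\overline T$ is an isomorphism for large $i$. Using (2) and complete reducibility, we obtain
$$\mathbb R^n\oplus\mathfrak g\;\cong\;\mathfrak n\oplus\mathfrak g/\mathfrak h\oplus\mathbf 1^m\;\cong\;\mathfrak n/\mathfrak h\oplus\mathbf 1^m\oplus\mathfrak g.$$
Representations of the compact group $H$ are determined by their characters, so we may cancel $\mathfrak g$. ∎

Take $p$-th exterior powers of the duals in Lemma 2 and use (3). For large $i$, this gives
$$\dim V^H=\sum_{k=\max(0,\,p-m)}^{p}\binom m{p-k}\dim\mathcal P^k(Z_i). \tag{5}$$

**Proof of part 2.** Choose metrics $g_i$ on $M$ with diameter $1$, $|R|\le K$ and $\lambda_{p,j}(g_i)\to\infty$.

The standard smoothing theorem [CFG, Theorem 1.12] gives metrics between $\frac12g_i$ and $2g_i$ with $|\nabla^lR|\le C(n,K,l)$ for all $l$. Such a change of metric changes each eigenvalue by at most a factor depending on $n$ [D]. We thus obtain a regular sequence $M_i$, with underlying manifold $M$, for which $\lambda_{p,j}(M_i)\to\infty$. Apply the fibration theorem to it.

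Suppose that $V^H$ contains a unit vector $v$. Then $u(yg)=g^{-1}v$ is a well-defined smooth map on the orbit $yG$. Extend it smoothly to $Y$, and replace the extension by its average
$$y'\mapsto\int_Gg\,u(y'g)\,dg.$$
This gives a smooth equivariant map $u:Y\to V$, independent of $i$, with $u(y)=v$.

The map $u\circ f_i$ defines a $p$-form $\omega_i$ on $M_i$. It has norm $1$ along $Z_i$, and $|\nabla\omega_i|\le C$ by (a). Lemma 1 gives $\lambda_{p,j}(M_i)\le Cj^2$, a contradiction.

Hence $V^H=0$. By (5), for large $i$ the generic fibre $Z_i$ has no nonzero affine-parallel $k$-forms for $p-m\le k\le p$. Constants are parallel $0$-forms, so $0$ is not in this range. Therefore $1\le m\le p-1<n$, and in particular the sequence collapses. ∎

## 5. Proof of part 1

Let $M$ be a closed connected Riemannian manifold, and let $E\to M$ be a Euclidean vector bundle with a metric connection. For almost every pair $(x,y)$ there is a unique minimal geodesic $\gamma_{xy}:[0,1]\to M$ from $x$ to $y$. Let $\Pi_{xy}:E_y\to E_x$ be parallel transport along it. For $0<r\le1$, put
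$$b(x)=\operatorname{vol}B(x,r),\qquad S_r\sigma(x)=\frac1{b(x)}\int_{B(x,r)}\Pi_{xy}\,\sigma(y)\,dy.$$
Operators of this kind are used in [BIKL]. The next estimate is a bundle version of the pseudo-Poincaré inequality [S], and its proof is that of the Cheeger–Colding segment inequality [CC].

**Lemma 3.** Every smooth section $\sigma$ satisfies
$$\|\sigma-S_r\sigma\|\le C_0\,r\,\|\nabla\sigma\|,$$
where $C_0\ge1$ depends only on $\dim M$ and a lower Ricci bound.

*Proof.* If $d(x,y)<r$, then
$$|\sigma(x)-\Pi_{xy}\sigma(y)|^2\le r^2\int_0^1|\nabla\sigma|^2(\gamma_{xy}(t))\,dt.$$
For $z=\gamma_{xy}(t)$ we have $B(z,r)\subset B(x,2r)$, so $b(z)\le Cb(x)$ by (BG). Put $F=|\nabla\sigma|^2/b$. Jensen's inequality gives
$$\|\sigma-S_r\sigma\|^2\le Cr^2\int_0^1\iint_{d(x,y)<r}F(\gamma_{xy}(t))\,dy\,dx\,dt.$$

The symmetry $(x,y,t)\mapsto(y,x,1-t)$ lets us restrict to $t\ge\frac12$, at the cost of a factor $2$. For fixed $x$ and $t\ge\frac12$, the substitution $z=\gamma_{xy}(t)$ is injective and has Jacobian at least $1/C$. So the right side is at most
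$$Cr^2\iint_{d(x,z)<r}F(z)\,dz\,dx=Cr^2\int_MFb=Cr^2\|\nabla\sigma\|^2.\qquad∎$$

**Proof of part 1.** Assume $\operatorname{diam}M=1$ and $|R|\le K$, and take $E=\Lambda^pT^*M$. Let $\omega_1,\dots,\omega_j$ be orthonormal eigenforms for the first $j$ eigenvalues. By (W),
$$\|\nabla\omega_a\|^2\le\Lambda:=\lambda_{p,j}+C.$$
With $r=1/(2C_0\sqrt\Lambda)\le1$, Lemma 3 gives $\|S_r\omega_a\|\ge\frac12$.

On the other hand, the Hilbert–Schmidt norm of $S_r$ can be read off from its kernel, and $b(x)\ge C^{-1}r^n\operatorname{vol}M$ by (BG). Thus
$$\frac j4\le\sum_{a=1}^j\|S_r\omega_a\|^2\le\|S_r\|_{\rm HS}^2=\binom np\int_M\frac{dx}{b(x)}\le Cr^{-n}\le C\Lambda^{n/2}.$$
Therefore
$$a^1_{n,p,j,K}\ge C^{-1}j^{2/n}-C,\qquad C=C(n,K).$$
This completes the proof of the theorem. ∎

## 6. A converse to part 2

Lott records a converse for affine bundles over a smooth base [L1, §1]. The tools above give one directly for any limit space.

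**Proposition.** Let $M_i$ be a regular sequence, fibred as in Section 3. Suppose that, for large $i$, $\mathcal P^k(Z_i)=0$ whenever $p-m\le k\le p$. Then, for large $i$,
$$\lambda_{p,1}(M_i)\ge C^{-1}\varepsilon_i^{-2}-C.$$

*Proof.* By (5), $V^H=0$. Let $U:P_i\to V$ represent a $p$-form $\omega$, and let $W$ be the fibre over any principal point of $Y$. The mean of $U$ over $W$ is fixed by a conjugate of $H$, so it is zero.

By the Gauss equation, $W$ has uniformly bounded curvature. Apply Lemma 3 to the trivial bundle $W\times V$ with $r=\varepsilon_i>\operatorname{diam}W$. Then $S_r$ is the mean over $W$, so
$$\int_W|U|^2\le C\varepsilon_i^2\int_W|dU|^2.$$

Principal points have full measure in $Y$. Integrate over them, using the coarea formula and (a). Equivariance gives $|dU|^2\le|\nabla\omega|^2+C|\omega|^2$, and hence
$$\|\omega\|^2\le C\varepsilon_i^2\big(\|\nabla\omega\|^2+\|\omega\|^2\big).$$
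The claim follows from (W). ∎

If the $M_i$ all have underlying manifold $M$, rescaling them to diameter $1$ shows that $A^1_{p,j,K}(M)=\infty$ for some $K$ and every $j$. So, for these fibrations, the condition on the generic fibre in part 2 is sufficient as well as necessary.
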